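\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\RG}{{\mathbf R}\Gamma}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Localization and base change for pseudo-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

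\maketitle

Let $X$ be a normal, Cohen--Macaulay variety over a field of characteristic 0 and $f:W\to X$ a resolution. Then $X$ has rational singularities iff $f_*\omega_W=\omega_X$. This is a condition on a single morphism, so
\begin{itemize}
\item if it holds at a point then it holds at every generization of that point, and
\item it survives smooth base change and completion, since these take a resolution to a resolution.
\end{itemize}
Lipman and Teissier \cite{LT81} extended the notion to all Noetherian local rings. They replaced $\omega_X$ by local cohomology, and the resolution by the collection of all normal birational models. Neither property is evident from their definition. It mentions only the closed point, and a completion has many models that do not come from the original ring. We show that both properties hold nonetheless. All rings in this note are Noetherian.

\begin{defn}\label{pr.defn}
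Let $(R,\fm)$ be a normal local ring of dimension $d$. A {\it model} of $R$ is a proper, birational morphism $W\to\spec R$ with $W$ normal and integral. Following \cite[Sec.2]{LT81}, $R$ is {\it pseudo-rational} if, in addition to being normal,
\begin{enumerate}
\item $R$ is Cohen--Macaulay,
\item its completion $\hat R$ is reduced and
\item $H^d_\fm(R)\to H^d_\fm\bigl(\RG(W,\o_W)\bigr)$ is injective for every model $W$.
\end{enumerate}
A ring homomorphism is {\it regular} if it is flat and has geometrically regular fibers. It need not be of finite type.
\end{defn}

The implication (1) $\Rightarrow$ (2) below is proved in \cite[Sec.4]{LT81} for rings with a dualizing complex. We assume neither a dualizing complex nor excellence, and the characteristic is arbitrary.

\begin{thm}\label{main.thm}
For a local ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is pseudo-rational.
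\item $R_\fp$ is pseudo-rational for every prime $\fp\subset R$.
\item For every regular homomorphism $R\to S$, all local rings of $S$ are pseudo-rational.
\item There is a regular, local homomorphism $R\to S$ with $S$ pseudo-rational.
\end{enumerate}
\end{thm}

\begin{cor}\label{compl.cor}
Let $R$ be a local ring with geometrically regular formal fibers, for example an excellent one. Then $R$ is pseudo-rational iff $\hat R$ is. \qed
\end{cor}

Some restriction on the formal fibers is needed here; see Example \ref{nagata.exmp}.

Discrepancies of pairs are also defined using all models, and the same proof applies to them. We use the terminology of \cite[Sec.2.1]{Kol13}.

\begin{thm}\label{pairs.thm}
Let $R\to S$ be a regular, local homomorphism of normal, excellent local rings, and assume that $R$ has a dualizing complex. Set $X=\spec R$ and $Y=\spec S$. Let $\Delta$ be a $\q$-divisor on $X$, not necessarily effective, such that $K_X+\Delta$ is $\q$-Cartier, and let $\Delta_Y$ be its pull-back.
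\begin{enumerate}
\item All discrepancies of $(X,\Delta)$ are $>-1$ iff the same holds for $(Y,\Delta_Y)$.
\item All discrepancies of $(X,\Delta)$ are $\geq -1$ iff the same holds for $(Y,\Delta_Y)$.
\end{enumerate}
\end{thm}

Thus being klt or lc, and the log canonical threshold of a $\q$-Cartier divisor, are unchanged by completion in every dimension and characteristic.

\begin{say}[What was known, and what is added]
The implication (\ref{main.thm}.4) $\Rightarrow$ (\ref{main.thm}.1) is known; see \cite{Mur22}, which also discusses other permanence properties of pseudo-rational rings. If resolutions exist, then ascent along regular homomorphisms follows by pulling one back. This covers quasi-excellent rings that contain $\q$ \cite{Tem08} or have dimension $\leq 3$ \cite{CP19}. As far as I know, (\ref{main.thm}.1) $\Rightarrow$ (\ref{main.thm}.2) was open for general local rings, and (\ref{main.thm}.1) $\Rightarrow$ (\ref{main.thm}.3) was open for general excellent ones.

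The ingredients are not new. Applying duality on $\hat R$ to prove a localization statement for $R$ is the method used for $F$-injectivity in \cite{DM24}. Reaching a divisor by repeatedly blowing up its center goes back to Zariski; see \cite[2.45]{KM98}. Popescu's theorem has been used to ascend other classes of singularities; see \cite{DT23} for splinters. There are related results for $F$-rational rings in \cite{Vel95} and for birational derived splinters in \cite{Lyu22}.

The proof uses two forms of condition (\ref{pr.defn}.3). The valuative form, Proposition \ref{val.prop}, is suited to localizations and smooth algebras. The cohomological form is suited to the limit in Popescu's theorem, whose transition maps need not be flat or injective.

Note that we do not prove that the pseudo-rational locus of an excellent scheme is open, only that it is stable under generization.
\end{say}

\section{A valuative criterion and localization}

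In order to treat Theorems \ref{main.thm} and \ref{pairs.thm} together, we twist (\ref{pr.defn}.3) by a divisor.

\begin{defn}\label{triple.defn}
Let $(R,\fm)$ be a normal local ring of dimension $d$ with fraction field $K$, and $D$ a $\q$-Cartier $\q$-divisor on $\spec R$. Write $rD=\dv(g)$ with $r>0$ and $g\in K^*$. For a dominant morphism $f:W\to \spec R$ with $W$ normal and integral, set
$$
M_W:=\o_W\bigl(\rdown{f^*D}\bigr)=\{h\in k(W): h^rg\in\o_W\}.
\eqno{(\ref{triple.defn}.1)}
$$
If $W=\spec A$ then we write $M_A$ for the corresponding module. The formation of $M_W$ commutes with pull-back by regular morphisms, since these take reduced divisors to reduced divisors.

Let $N\subset K$ be a finite $R$-module containing $M_R$. We say that the triple $(R,D,N)$ is {\it rational} if, for every model $W$,
$$
\ker\bigl[H^d_\fm(M_R)\to H^d_\fm\bigl(\RG(W,M_W)\bigr)\bigr]\subset
\ker\bigl[H^d_\fm(M_R)\to H^d_\fm(N)\bigr].
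\eqno{(\ref{triple.defn}.2)}
$$
If this holds for $W$, then it holds for every model dominated by $W$. Condition (\ref{pr.defn}.3) says that $(R,0,R)$ is rational.

A {\it divisor over $R$} is the local ring of a model at a codimension 1 point.
\end{defn}

\begin{say}[Admissible rings]\label{adm.say}
Call a local ring {\it admissible} if it is normal and its completion is reduced and equidimensional. Pseudo-rational rings are admissible, and so are normal, excellent local rings. We need the following standard facts.
\begin{enumerate}
\item A local domain has equidimensional completion iff it is universally catenary \cite[31.6--7]{Mat86}.
\item A local domain $R$ has reduced completion iff every finitely generated $R$-subalgebra of its fraction field has finite normalization \cite{Ree61}.
\item Let $R\to S$ be a regular, local homomorphism. Then $R$ is normal (resp.\ Cohen--Macaulay) iff $S$ is \cite[Sec.23]{Mat86}. Moreover $\hat R\to\hat S$ is regular \cite{And74}, so $\hat R$ is reduced iff $\hat S$ is.
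\end{enumerate}
Hence admissibility passes to localizations and to local rings of smooth algebras.

Every model is dominated by the blow-up of an ideal \cite[Tag 081T]{stacks}. If $\hat R$ is reduced then, by (2), the normalized blow-ups are themselves models, so they are cofinal among all models. Since ideals of $R_\fp$ extend to $R$, every divisor over $R_\fp$ is then a divisor over $R$.
\end{say}

\begin{say}[Canonical modules after base change]\label{omega.say}
Let $R$ be as in Definition \ref{triple.defn}. A {\it dualizing extension} of $R$ is a flat, local homomorphism $R\to T$ such that $T$ is equidimensional of dimension $d$ and has a dualizing complex $\omega_T^\bullet$. We normalize the latter so that its lowest cohomology is in degree 0. If $R$ is admissible then $T=\hat R$ is an example.

We use the twisted inverse image for morphisms essentially of finite type. It is compatible with compositions, localizations and flat base change, and $f^!G={\mathbf L}f^*G\otimes^{\mathbf L} f^!\o$ if $f$ has finite Tor-dimension; see \cite[Secs.4.8--9]{Lip09} and \cite{Nay09}.

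Let $A\supset R$ be a domain, essentially of finite type over $R$, whose fraction field $L$ is separable of transcendence degree $n$ over $K$. The twisted inverse image of $\omega_T^\bullet$ is a dualizing complex on $A\otimes_RT$. By flatness, the minimal primes of $A\otimes_RT$ lie over the zero ideal of $A$ and over minimal primes of $T$. At each of them the complex is concentrated in degree $-n$. Therefore it has no cohomology in degrees $<-n$, and its cohomology in degree $-n$ is an $S_2$ module with full support; cf.\ \cite[Tag 0AWE]{stacks}. We denote this module by $\omega(A)$. It is torsion free over $A$, so
$$
\omega(A)\subset\omega(A)\otimes_AL=\omega(L).
$$
If $A\to P$ is smooth of relative dimension $m$ then
$$
\omega(P)=\omega(A)\otimes_A\Omega^m_{P/A}.
\eqno{(\ref{omega.say}.1)}
$$
\end{say}

\begin{prop}\label{val.prop}
Let $(R,D,N)$ be a triple and $R\to T$ a dualizing extension. The following are equivalent.
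\begin{enumerate}
\item $(R,D,N)$ is rational.
\item If $\eta\in\omega(K)$ and $\eta N\subset\omega(R)$, then $\eta M_V\subset \omega(V)$ for every divisor $V$ over $R$.
\end{enumerate}
\end{prop}

Proof. Fix a model $W$. Let $f':W'\to\spec T$ be its base change, $M'$ the pull-back of $M_W$ and $\omega_{W'}:={\mathcal H}^0(f'^!\omega_T^\bullet)$. We do not claim that $W'$ is normal. However, by (\ref{omega.say}), $\omega_{W'}$ is $S_2$ and it is the lowest cohomology sheaf of $f'^!\omega^\bullet_T$.

Since $T$ is faithfully flat and $T/\fm T$ is Artinian, (\ref{triple.defn}.2) can be checked after base change to $T$. By local duality and Grothendieck duality, the 3 cohomology groups in (\ref{triple.defn}.2) then become the Matlis duals of
$$
\Hom_R\bigl(M_R,\omega(R)\bigr),\quad \Hom_{W'}(M',\omega_{W'})\qtq{and}
\Hom_R\bigl(N,\omega(R)\bigr).
$$
All 3 are submodules of $\omega(K)$, and the maps in (\ref{triple.defn}.2) are dual to the inclusions of the second and the third into the first. Matlis duality is exact and faithful, so (\ref{triple.defn}.2) holds iff the third module is contained in the second. That is, iff
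$$
\eta N\subset\omega(R)\quad\Longrightarrow\quad \eta M_W\subset\omega_{W'}.
$$
As $\omega_{W'}$ is $S_2$, the last inclusion can be tested at the points of $W'$ of codimension $\leq 1$. By flatness these lie over points of $W$ of codimension $\leq 1$. The generic point of $W$ imposes no condition, and the others give the conditions in (2). Now let $W$ vary. \qed

\begin{cor}\label{loc.cor}
Let $(R,D,N)$ be a rational triple with $R$ admissible. Then $(R_\fp,D_\fp,N_\fp)$ is rational for every prime $\fp\subset R$.
\end{cor}

Proof. Set $T=\hat R$ and let $\fq\subset T$ be a minimal prime of $\fp T$. Then $R_\fp\to T_\fq$ is flat, local and $\dim T_\fq=\dim R_\fp$. Since $T$ is equidimensional and catenary, $T_\fq$ is equidimensional. Thus $T_\fq$ is a dualizing extension of $R_\fp$, and the modules $\omega(\ )$ attached to it are localizations of those attached to $R\to T$.

The forms $\eta$ to be tested in (\ref{val.prop}.2) for $R_\fp$ make up the module $\Hom_R\bigl(N,\omega(R)\bigr)_\fq$. It is generated by forms to which (\ref{val.prop}.2) for $R$ applies. Since every divisor over $R_\fp$ is a divisor over $R$, we are done. \qed

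\section{Base change by regular homomorphisms}

We first treat smooth algebras. For this we need two lemmas on valuations.

\begin{lem}\label{restrict.lem}
Let $R$ be admissible with fraction field $K$, $S$ a local ring of a smooth $R$-algebra and $U$ a divisor over $S$. Then $V:=U\cap K$ is either $K$ or a divisor over $R$.
\end{lem}

Proof. Let $n$ be the relative dimension, $\fq\subset S$ and $\fp\subset R$ the centers of $U$, and $h:=\hgt\fp$. We may assume that $V\neq K$, hence $h\geq 1$. Since $S$ is universally catenary, the dimension formula \cite[15.6]{Mat86} gives
$$
\trdeg_{k(\fq)}k(U)=\hgt\fq-1\qtq{and}\hgt\fq+\trdeg_{k(\fp)}k(\fq)=h+n.
$$
We also have $\trdeg_{k(V)}k(U)\leq n$, so $\trdeg_{k(\fp)}k(V)\geq h-1$.

Choose $a_i,b_i\in R$ for $1\leq i\leq h-1$ such that the $a_i/b_i$ are units of $V$ whose residues are algebraically independent over $k(\fp)$. Let $A$ be the local ring of the normalized blow-up of $\prod_i(a_i,b_i)$ at the center of $V$. It contains the $a_i/b_i$, so $\dim A\leq 1$ by the dimension inequality \cite[15.5]{Mat86}. Thus $A$ is a valuation ring of $K$ dominated by $V$, and $A=V$. \qed

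\medskip

In the next lemma we fix $R\to T$ and use the notation of (\ref{omega.say}).

\begin{lem}\label{blowup.lem}
Let $Q\subset U$ be local domains as in (\ref{omega.say}), with the same fraction field. Assume that $Q$ is regular and that $U$ is a discrete valuation ring dominating $Q$, with valuation $w$ and uniformizer $t$. Then there is an integer $k\geq 0$ such that
\begin{enumerate}
\item $\omega(Q)\subset t^k\omega(U)$ and
\item if $\dim Q\geq 2$ then $k\geq w(\pi)$ for every $\pi\in\fm_Q\setminus\fm_Q^2$.
\end{enumerate}
\end{lem}

Proof. Set $Q_0:=Q$. If $c_i:=\dim Q_i\geq 2$, blow up the maximal ideal $\fm_i$ of $Q_i$ and let $Q_{i+1}$ be the local ring at the center of $U$. It is regular, and $\fm_iQ_{i+1}=(x_i)$ for some $x_i\in \fm_i$.

Write a nonzero element of $U$ as $a/b$ with $a,b\in Q_i$. If $w(b)>0$ then $a,b\in\fm_i$, and dividing both by $x_i$ lowers $w(b)$. So every element of $U$ lies in some $Q_i$. Since $U$ is essentially of finite type over $Q$, the sequence stops with $Q_m=U$. Set
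$$
k:=\textstyle{\sum_{i<m}}(c_i-1)\,w(x_i).
$$

Let $b_i$ be the $i$th blow-up and $E_i$ its exceptional divisor. Then
$$
b_i^!G={\mathbf L}b_i^*G\otimes\o\bigl((c_i-1)E_i\bigr),
$$
and the same holds after the flat base change $R\to T$. An element of $\omega(Q_i)$ is a map from a shift of the structure sheaf to the dualizing complex. Applying ${\mathbf L}b_i^*$ to such maps shows that $\omega(Q_i)\subset x_i^{c_i-1}\omega(Q_{i+1})$. This proves (1).

We prove (2) by induction on $m$. Write $\pi=x_0\pi_1$. If $\pi_1$ is a unit of $Q_1$ then $k\geq w(x_0)=w(\pi)$. Otherwise $\pi_1$ defines the strict transform of the regular divisor $(\pi=0)$, so $\pi_1\in\fm_1\setminus\fm_1^2$. The center of $U$ lies both on this strict transform and on $E_0$, hence $\dim Q_1\geq 2$. By induction, $k\geq w(x_0)+w(\pi_1)=w(\pi)$. \qed

\begin{prop}\label{smooth.prop}
Let $(R,D,N)$ be a rational triple with $R$ admissible. Let $P$ be a smooth $R$-algebra, $\fn\subset P$ a prime lying over $\fm$ and $S:=P_\fn$. Then $(S,D_S,N\otimes_RS)$ is rational.
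\end{prop}

Proof. We may assume that $P$ is a domain of relative dimension $n$ and that $\Omega^n_{P/R}$ is free, with generator $\theta$. Take $T=\hat R$ in (\ref{omega.say}).

The localization of $S\otimes_RT$ at the maximal ideal generated by $\fn$ is a dualizing extension of $S$. The modules $\omega(\ )$ attached to it are localizations of those attached to $R\to T$. By (\ref{omega.say}.1) and flatness, the forms to be tested in (\ref{val.prop}.2) for $S$ are generated by the $\eta\otimes\theta$, where $\eta\in\omega(K)$ and $\eta N\subset\omega(R)$. So it is enough to show that
$$
(\eta\otimes\theta)M_U\subset\omega(U)
\eqno{(\ref{smooth.prop}.1)}
$$
for every such $\eta$ and every divisor $U$ over $S$.

Set $V:=U\cap K$ and let $Q$ be the local ring of $P\otimes_RV$ at the center of $U$. By Lemma \ref{restrict.lem}, $V$ is either $K$ or a divisor over $R$. Hence $Q$ is regular and essentially of finite type over $R$. Furthermore $\eta M_V\subset\omega(V)$; this is trivial if $V=K$ and it is (\ref{val.prop}.2) otherwise. Using (\ref{omega.say}.1) and Lemma \ref{blowup.lem} we get
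$$
(\eta\otimes\theta)M_V\subset\omega(Q)\subset t^k\omega(U).
\eqno{(\ref{smooth.prop}.2)}
$$
If $V=K$ then $M_U=U$ and $1\in M_V$, so (\ref{smooth.prop}.1) follows.

Otherwise let $\pi$ be a uniformizer of $V$, $e:=w(\pi)$ and $a\in\q$ the coefficient of the pull-back of $D$ to $V$. Since $Q/\pi Q$ is regular, $\pi\in\fm_Q\setminus\fm_Q^2$. If $\dim Q=1$ then $Q=U$ and $e=1$. If $\dim Q\geq 2$ then $k\geq e$. In both cases $k\geq e-1$. Finally
$$
M_V=\pi^{-\rdown{a}}V,\quad M_U=t^{-\rdown{ea}}U\qtq{and}\rdown{ea}-e\rdown{a}\leq e-1.
$$
Thus $t^kM_U\subset M_V\cdot U$, and (\ref{smooth.prop}.2) implies (\ref{smooth.prop}.1). \qed

\medskip

Lemma \ref{restrict.lem} fails for general regular homomorphisms: a divisor over $\hat R$ need not restrict to a divisor over $R$. We therefore go back to local cohomology.

\begin{prop}\label{regular.prop}
Let $(R,D,N)$ be a triple with $R$ admissible, and $(R,\fm)\to(S,\fn)$ a regular, local homomorphism. Then $(R,D,N)$ is rational iff $(S,D_S,N\otimes_RS)$ is.
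\end{prop}

Proof. Let $x=(x_1,\dots,x_d)$ be a system of parameters of $R$, and let $y=(y_1,\dots,y_e)$ lift a regular system of parameters of $S/\fm S$. Then $\dim S=d+e$ and $(x,y)$ is a system of parameters of $S$.

Assume first that the triple on $S$ is rational. By \cite[22.5]{Mat86} and its corollary, $y$ is a regular sequence and the rings $S/(y_1^j,\dots,y_e^j)$ are flat over $R$. Thus $H:=H^e_{(y)}(S)$ is flat over $R$. It is faithfully flat since $H/\fm H=H^e_{(y)}(S/\fm S)\neq 0$. For every complex $C$ of $R$-modules we have
$$
H^{d+e}_\fn(C\otimes_RS)=H^d_\fm(C)\otimes_RH.
$$
If $W$ is a model of $R$ then its base change $W_S$ is a model of $S$. The inclusion (\ref{triple.defn}.2) for $W_S$ is obtained from the one for $W$ by tensoring with $H$. So $(R,D,N)$ is rational.

Conversely, assume that $(R,D,N)$ is rational. By (\ref{adm.say}) it is enough to check (\ref{triple.defn}.2) for the normalized blow-up $W$ of an ideal $(a_1,\dots,a_s)\subset S$, where the $a_i$ are nonzero. Let $\xi\in H^{d+e}_{(x,y)}(M_S)$ be a class whose image in $H^{d+e}_{(x,y)}\bigl(\RG(W,M_W)\bigr)$ is zero.

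By Popescu's theorem \cite[Tag 07GC]{stacks}, $S$ is a filtered colimit of smooth $R$-algebras. Localizing them at the preimages of $\fn$, we get $S=\varinjlim S_\lambda$, where each $S_\lambda$ is a local ring of a smooth $R$-algebra and all maps are local. We may assume that the $y_j$ and the $a_i$ lift compatibly to every $S_\lambda$. Each $S_\lambda$ is admissible. Let $W_\lambda$ be the normalized blow-up of $(a_1,\dots,a_s)S_\lambda$.

\medskip
{\it Claim \ref{regular.prop}.1.} The map $M_S\to\RG(W,M_W)$ is the filtered colimit of the maps $M_{S_\lambda}\to\RG(W_\lambda,M_{W_\lambda})$.
\medskip

To see this, use the \v{C}ech complexes of the standard charts. For a nonempty $J\subset\{1,\dots,s\}$ set $a_J:=\prod_{j\in J}a_j$. Since $S_\lambda$ is normal, the corresponding open subset of $W_\lambda$ is the spectrum of
$$
A_{J,\lambda}:=\mbox{the integral closure of }S_\lambda[a_i/a_j: 1\leq i\leq s,\ j\in J]\mbox{ in }S_\lambda[1/a_J].
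$$
The ring $S_\lambda[1/a_J]\otimes_RK$ is normal and $g$ is a unit in it. So, by (\ref{triple.defn}.1), the sections of $M_{W_\lambda}$ over this open set are
$$
\bigl\{h\in S_\lambda[1/a_J]\otimes_RK\ :\ h^rg\in A_{J,\lambda}\bigr\}.
$$
The same formulas hold for $S$. They do not involve the fraction field of $S_\lambda$, so they are functorial in $\lambda$ even if the transition maps are not injective. They commute with the colimit because an equation of integral dependence descends to a finite stage. Finally $M_{S_\lambda}=M_R\otimes_RS_\lambda$ and $M_S=M_R\otimes_RS$. This proves the claim.

Local cohomology with respect to $(x,y)$ commutes with filtered colimits. Thus, for some $\lambda$, the class $\xi$ comes from a class
$$
\xi_\lambda\in\ker\bigl[H^{d+e}_{(x,y)}(M_{S_\lambda})\to H^{d+e}_{(x,y)}\bigl(\RG(W_\lambda,M_{W_\lambda})\bigr)\bigr].
$$
The dimension of $S_\lambda$ can be much larger than $d+e$, so we do not work at its closed point.

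\medskip
{\it Claim \ref{regular.prop}.2.} $\fq:=(\fm,y)S_\lambda$ is a prime of height $d+e$, and $H^{d+e}_{(x,y)}(N\otimes_RS_\lambda)$ injects into its localization at $\fq$.
\medskip

Indeed, the $y_j$ are linearly independent in the cotangent space of $S/\fm S$, hence also in that of $S_\lambda/\fm S_\lambda$. They are therefore part of a regular system of parameters of $S_\lambda/\fm S_\lambda$, which gives the first assertion. Set $R_1:=R[Y_1,\dots,Y_e]_{(\fm,Y)}$. The map $R_1\to S_\lambda$ given by $Y_j\mapsto y_j$ is flat modulo $\fm$, so it is flat by the fiberwise criterion. Hence
$$
H^{d+e}_{(x,y)}(N\otimes_RS_\lambda)=H^{d+e}_{(\fm,Y)}(N\otimes_RR_1)\otimes_{R_1}S_\lambda.
$$
The first factor on the right is a filtered union of $R_1$-modules of finite length. So the left side is a filtered union of successive extensions of copies of $S_\lambda/\fq$, proving the claim.

Now $(S_\lambda)_\fq$ is a local ring of a smooth $R$-algebra at a prime over $\fm$, and $(x,y)$ is a system of parameters for it. Apply Proposition \ref{smooth.prop} to this ring and to the localization of $W_\lambda$. We get that the image of $\xi_\lambda$ in $H^{d+e}_{(x,y)}(N\otimes_RS_\lambda)$ vanishes at $\fq$. By (\ref{regular.prop}.2) this image is zero. Therefore $\xi$ maps to zero in $H^{d+e}_\fn(N\otimes_RS)$. \qed

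\section{Proofs of Theorems \ref{main.thm} and \ref{pairs.thm}}

\begin{say}[Proof of Theorem \ref{main.thm}]
By (\ref{adm.say}), normality and the conditions (\ref{pr.defn}.1--2) pass to localizations, and they ascend and descend along regular, local homomorphisms. They also imply admissibility. So only the rationality of $(R,0,R)$ is at issue.

Corollary \ref{loc.cor} gives (\ref{main.thm}.1) $\Rightarrow$ (\ref{main.thm}.2). If $R\to S$ is regular and $\fn\subset S$ lies over $\fp\subset R$, then $R_\fp\to S_\fn$ is regular and local. Thus Proposition \ref{regular.prop} gives (\ref{main.thm}.2) $\Rightarrow$ (\ref{main.thm}.3). Taking $S=R$ shows (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.4), and (\ref{main.thm}.4) $\Rightarrow$ (\ref{main.thm}.1) is the other half of Proposition \ref{regular.prop}. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{pairs.thm}]\label{pairs.pf}
The closed fiber of $R\to S$ is Gorenstein, so the dualizing complex of $R$ pulls back to a dualizing complex of $S$. Thus we can take $K_Y$ to be the pull-back of $K_X$. Also, $\rdown{\Delta}\leq 0$ iff $\rdown{\Delta_Y}\leq 0$. Both sides of (\ref{pairs.thm}.1) imply these inequalities, so we may assume them when proving (\ref{pairs.thm}.1). Set
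$$
D:=K_X+\Delta\qtq{and}N:=H^0\bigl(X,\o_X(K_X)\bigr)\supset M_R.
$$

\medskip
{\it Claim \ref{pairs.pf}.1.} $(R,D,N)$ is rational iff all discrepancies of $(X,\Delta)$ are $>-1$.
\medskip

Use Proposition \ref{val.prop} with $T=R$. The module $\Hom_R\bigl(N,\omega(R)\bigr)$ is generated by the form $\eta$ whose divisor is $K_X$. For a divisor $V$ over $R$, let $b$ be the order of $\eta$ with respect to $\omega(V)$ and $a$ the coefficient of the pull-back of $D$. Then $\eta M_V\subset\omega(V)$ iff $b\geq\rdown{a}$, that is, iff $b-a>-1$. Since $b-a$ is the discrepancy of $V$, the claim follows.

The claim also applies to $(Y,\Delta_Y)$, so (\ref{pairs.thm}.1) is a special case of Proposition \ref{regular.prop}.

For (\ref{pairs.thm}.2), choose $0\neq h\in R$ such that $R[1/h]$ is regular and $H:=\dv(h)$ contains the support of $\Delta$. A divisor whose center is not contained in $H$ has discrepancy $\geq 0$. Replacing $\Delta$ by $\Delta-\epsilon H$ increases every other discrepancy by a positive multiple of $\epsilon$. So all discrepancies of $(X,\Delta)$ are $\geq-1$ iff those of $(X,\Delta-\epsilon H)$ are $>-1$ for every rational $\epsilon>0$. Since $S[1/h]$ is regular, the same holds on $Y$. Now apply (\ref{pairs.thm}.1). \qed
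\end{say}

\begin{exmp}\label{nagata.exmp}
Corollary \ref{compl.cor} does not hold for all local rings. Let $F$ be a field of characteristic $\neq 2$. Nagata \cite[Appendix A1, Example 7]{Nag62} constructs a normal local ring $R$ with
$$
T:=\hat R\cong F[[x,u,v]]/(uv).
$$
Thus $\hat R$ is not normal. We check that $R$ is nevertheless pseudo-rational.

Conditions (\ref{pr.defn}.1--2) are clear. Let $\eta$ generate the free $T$-module $\omega(R)$. By Proposition \ref{val.prop} we need that $\eta\in\omega(V)$ for every divisor $V$ over $R$. Since $\dim R=2$, we may assume that $V$ is centered at $\fm$. Then $V\otimes_RT$ has exactly one prime over $\fm_V$, and it is generated by a uniformizer of $V$. This is the only prime where something has to be checked.

The localization at this prime is a discrete valuation ring $U$. It birationally dominates one of the two branches of $T$, say $Q=F[[x,u]]$, and is essentially of finite type over it. On this branch $\eta=\eta_Q/u$, where $\eta_Q$ generates the canonical module of $Q$. By Lemma \ref{blowup.lem}, applied with base ring $Q$, the form $\eta_Q$ vanishes to order $\geq w(u)$ along $U$. So $\eta$ has no pole along $U$.
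\end{exmp}

\end{document}
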